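\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{A Sharp Morse Complex Criterion for the Paneitz Curvature Problem on Lower Dimensional Spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
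Let $K$ be a positive Morse function on $S^5$ whose Laplacian does not vanish at its critical points. We prove that $K$ is the Paneitz curvature of a conformal metric unless its filtered Morse complex splits according to the sign of the Laplacian. Conversely, whenever the critical values are distinct and the complex splits modulo two, we construct a function with the same signed barcode which is not a Paneitz curvature. This determines exactly which signed barcodes force existence. The same holds on $S^6$ when concentration at several points is excluded. The existence part comes from a homotopical theorem which also allows such concentration, and which contains the theorems of Ben Ayed and El Mehdi on $S^5$ and $S^6$.\par}

\section{Introduction and the Main Results}

The operator found by Paneitz \cite{P} in dimension four, and extended by Branson \cite{Br} to higher dimensions, is a fourth order analogue of the conformal Laplacian. On the round sphere $(S^n,g_0)$, $n\ge5$, it reads
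$$
\cP=\Delta^2-\tfrac12(n^2-2n-4)\Delta+\tfrac1{16}n(n-4)(n^2-4).
$$
The metric $u^{4/(n-4)}g_0$ has Paneitz curvature (or $Q$-curvature) $\frac{2}{n-4}K$ if and only if
\begin{equation}\label{eq}
\cP u=Ku^{\frac{n+4}{n-4}},\qquad u>0\quad\text{on }S^n.
\end{equation}
Obstructions of Kazdan--Warner type \cite{DHL} show that \eqref{eq} is not always solvable. We take $n\in\{5,6\}$ and ask how far the Morse theory of $K$ decides its solvability.

We first fix some notation. The function $K$ is a positive $C^3$ Morse function, and $\Delta K\neq0$ on its critical set $\cK$. We put
$$
\cK^\pm=\{x\in\cK:\ \pm(-\Delta K(x))>0\},\qquad \deg x=n-\operatorname{index}(K,x),
$$
$$
e=K^{-\frac{n-4}{4}},\qquad e_0=\min e .
$$
A \emph{pseudogradient} is a $C^2$ Morse--Smale field $Z$ with $Z\cdot\nabla K\ge c|\nabla K|^2$ and $|Z|\le C|\nabla K|$. Let $W(x)$ be the union of $x\in\cK$ and of the orbits which ascend from $x$. The sets $W(x)$ are the open cells of a CW decomposition of $S^n$ (see \cite{AM}), and $\dim W(x)=\deg x$. We denote the characteristic maps by $\chi_x$. The cellular complex $(C,\partial)$, with basis $\cK$, is the \emph{Morse complex}. As a module, $C=C^+\oplus C^-$, where $C^\pm$ is spanned by $\cK^\pm$.

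Let $G(x,y)=(1-\cos d(x,y))^{-1}$. For $n=6$ and $\sigma=\{y_1,\dots,y_p\}\subset\cK$, let $\rho(\sigma)$ be the least eigenvalue of the matrix $M(\sigma)$ with entries
$$
m_{ii}=\frac{-\Delta K(y_i)}{K(y_i)^{3/2}},\qquad
m_{ij}=\frac{-30\,G(y_i,y_j)}{(K(y_i)K(y_j))^{1/4}}\quad(i\ne j).
$$
In dimension six we use one of the following assumptions.
\begin{itemize}
\item[$(H_0)$] $\rho(\sigma)\ne0$ for every nonempty $\sigma\subset\cK^+$.
\item[$(H)$] $\Delta K(y)\Delta K(y')<900\,G(y,y')^2K(y)K(y')$ for all $y\neq y'$ in $\cK^+$.
\end{itemize}
For $n=6$, let $\cA$ be the family of nonempty $\sigma\subset\cK^+$ with $\rho(\sigma)>0$. For $n=5$, let $\cA$ be the family of singletons of $\cK^+$. Assumption $(H_0)$ is generic. Assumption $(H)$ implies $(H_0)$ and reduces $\cA$ to the singletons. For $\sigma\in\cA$ we set
$$
e(\sigma)=\sum_{y\in\sigma}e(y),\qquad \deg\sigma=\#\sigma-1+\sum_{y\in\sigma}\deg y .
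$$

Djadli, Malchiodi and Ould Ahmedou \cite{DMO} proved that \eqref{eq} is solvable if $\sum_{\cA}(-1)^{\deg\sigma}\ne1$, assuming $(H_0)$ when $n=6$. This is the analogue of the results of Bahri--Coron \cite{BC2} and Li \cite{Li} on scalar curvature. Ben Ayed and El Mehdi \cite[Theorems 1.1 and 1.4]{BE} went beyond this count. For $n=5$, and for $n=6$ under $(H)$, they obtained a solution under two conditions:
\begin{itemize}
\item[$(A_1)$] the set $X=\overline{\bigcup_{y\in\cK^+}W(y)}$ is not contractible;
\item[$(A_2)$] no orbit of $Z$ ascends from a point of $\cK^+$ to a point of $\cK^-$.
\end{itemize}
Other topological conditions appear in \cite{BE2}. Counting formulas under flatness conditions, or for operators of other orders, are proved in \cite{F,CR,JLX,LTZ}. For the scalar curvature of $S^3$, the count has been refined by Morse inequalities and partial sums \cite{SZ,BMC}. Mayer \cite[Theorem 1.1]{May} solved that problem for a particular configuration of six critical points, in which the degree vanishes and the order of the critical values matters. In the opposite direction, Malchiodi and Mayer \cite{MM} constructed Morse functions which are not scalar curvatures; in their examples $\cK^+$ is a single point.

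We dispense with $(A_2)$, and we obtain a criterion which has a converse.

\begin{defi}
The Morse complex, with coefficients in $\Z$ or $\Z_2$, \emph{splits} if there is a linear map $T:C^-\to C^+$ preserving the degree such that
\begin{itemize}
\item[(i)] for $z\in\cK^-$, the chain $Tz$ involves only points $y$ with $K(y)\ge K(z)$;
\item[(ii)] $B=\{c+Tc:\ c\in C^-\}$ is a subcomplex of $C$;
\item[(iii)] $C/B$ has the homology of a point.
\end{itemize}
\end{defi}

This condition comes from differential topology. It is essentially the necessary condition of Seigneur \cite{Se}, which builds on the work of Barannikov \cite{Bar}, for a germ of function along $S^n$ to extend to the ball without critical points. Here the sign of $\Delta K$ takes the place of the sign of the normal derivative. A splitting over $\Z$ induces one over $\Z_2$, and over $\Z_2$ there are only finitely many maps $T$ to test.

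\begin{thm}\label{t:ex}
Let $n=5$, or let $n=6$ and assume $(H)$. If the Morse complex of some pseudogradient does not split over $\Z$, then \eqref{eq} has a solution. In particular, this is so if it does not split over $\Z_2$.
\end{thm}

Suppose now that the critical values are distinct. As $c$ decreases, classes in $H_*(\{K\ge c\};\Z_2)$ are born and die. This divides the critical points, other than the two global extrema, into pairs $(x,\hat x)$ with $K(x)>K(\hat x)$ and $\deg\hat x=\deg x+1$, called \emph{bars} (see Section 2). The \emph{signed barcode} of $K$ is the list of critical points in the order of their values, together with their degrees, the signs of $\Delta K$, and this pairing. It determines whether $C$ splits over $\Z_2$.

\begin{thm}\label{t:non}
Let $n\in\{5,6\}$. Assume that $K$ has distinct critical values and that its Morse complex splits over $\Z_2$. Then there are smooth functions $K'$, arbitrarily close to $1$ in $C^\infty$ and with the same signed barcode as $K$, for which \eqref{eq} has no solution. If $n=6$, they satisfy $(H)$.
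\end{thm}

Thus \emph{all the functions on $S^5$ with a given signed barcode are Paneitz curvatures if and only if this barcode does not split}. The same is true on $S^6$ within the class $(H)$. Theorem \ref{t:ex} follows from the next result, which does not require $(H)$.

\begin{thm}\label{t:str}
Let $n=5$, or let $n=6$ and assume $(H_0)$. Fix a pseudogradient, and suppose that \eqref{eq} has no solution. Then there are a CW complex $Y$, with exactly one cell of dimension $\deg\sigma$ for each $\sigma\in\cA$, and a cellular map $\iota:S^n\to Y$ with the following properties.
\begin{itemize}
\item[(a)] For $c\ge e_0$, the cells with $e(\sigma)\le c$ form a subcomplex $Y^c$, which is contractible in $Y^{c+e_0}$. In particular, $Y$ is contractible.
\item[(b)] $\iota(W(x))\subset Y^{e(x)}$ for every $x\in\cK$.
\item[(c)] For $y\in\cK^+$, the map $\iota\circ\chi_y$ is the characteristic map of the cell $\{y\}$.
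\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{t:str} contains the existence theorems of \cite{BE}. The counting formulas say that $Y$ has Euler characteristic one. If $(A_2)$ holds and $\cA$ consists of singletons, then $X$ is the subcomplex formed by the cells $W(y)$, $y\in\cK^+$. By (c), $\iota$ maps it homeomorphically onto $Y$, so $(A_1)$ fails.
\end{rem}

Here are three consequences.

\begin{cor}\label{c:bar}
Let $n=5$, or let $n=6$ and assume $(H)$. Suppose that the critical values are distinct and that there is a bar $(x,\hat x)$ with $\Delta K(x)<0<\Delta K(\hat x)$. Consider the critical points with values strictly between $K(\hat x)$ and $K(x)$. If they include no point of $\cK^+$ of degree $\deg\hat x$, or no point of $\cK^-$ of degree $\deg x$, then \eqref{eq} has a solution.
\end{cor}

The configuration treated by Mayer on $S^3$ is of this type.

\begin{cor}\label{c:gap}
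Under the assumptions of Theorem \ref{t:str}, all the elements of $\cA$ but one can be arranged in disjoint pairs $(\sigma,\hat\sigma)$ with
$$
\deg\hat\sigma=\deg\sigma+1,\qquad 0\le e(\hat\sigma)-e(\sigma)\le e_0,
$$
the first inequality being strict if $n=5$. Consequently, for any $K$ on $S^5$ with $\#\cK^+\ge2$, equation \eqref{eq} is solvable with $K^N$ in place of $K$ for all large $N$.
\end{cor}

So a split barcode can also be carried by solvable functions. Theorems \ref{t:ex} and \ref{t:non} classify barcodes, not individual functions.

\begin{cor}\label{c:twin}
For $n\in\{5,6\}$ there are smooth positive Morse functions $K_1$ and $K_2$, with the same critical points and equal in a neighborhood of them, such that \eqref{eq} is solvable for $K_2$ but not for $K_1$. No pseudogradient of $K_2$ satisfies both $(A_1)$ and $(A_2)$.
\end{cor}

The solvability of $K_2$ therefore does not follow from \cite{BE}. Nor can it follow from any criterion which uses only the germs of $K$ at its critical points, such as degree formulas, Morse inequalities or pinching conditions.

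We follow the point of view of critical points at infinity \cite{Ba}, but we realize these points as solutions of subcritical problems, as in \cite{SZ,Li,DMO}. The main step for existence is a map from the whole sphere into the variational space, which passes through all the single bubble solutions and along which the energy is close to $e$. For nonexistence we perturb a monotone function, as in \cite{MM}, and we use the finite dimensional function of Chang and Yang \cite{CY}. The new point is that a splitting allows us to place $\cK^+$ and $\cK^-$, apart from the global extrema, on opposite sides of an equator transverse to the flow.

Section 2 contains the variational setting and the results we quote. The reduced functional is expanded in Section 3, and the critical points at infinity are described in Section 4. The theorems are proved in Section 5. A topological construction is left to the Appendix.

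\section{Preliminary Tools}

We write
$$
q=\frac{2n}{n-4},\qquad \nu=\frac{n-4}{2},\qquad \theta=\frac{n-4}{4},\qquad r=q-\tau,
$$
where $\tau\ge0$ is small, and $q'$, $r'$ for the conjugate exponents. The space $H^2(S^n)$ carries the norm $\|u\|^2=\int u\cP u$. The Green function of $\cP$ is a positive multiple of $G^\nu$. By \cite{Lin}, the solutions of \eqref{eq} for $K\equiv1$ are the bubbles
$$
\de_{a,\la}(x)=\beta_n\Big(\frac{\la}{2+(\la^2-1)(1-a\cdot x)}\Big)^{\nu},\qquad a\in S^n,\ \la\ge1 .
$$
The number $S_n=\|\de_{a,\la}\|^2=\int\de_{a,\la}^q$ does not depend on $(a,\la)$. Conformal invariance and the spectrum of $\cP$ give the following standard fact.
\begin{itemize}
\item[(S)] For a bubble $\de$, the compact operator $v\mapsto\cP^{-1}(\de^{q-2}v)$ has eigenvalue $1$ on $\R\de$, and eigenvalue $1/(q-1)$ on the tangent space to the manifold of bubbles. Its other eigenvalues are smaller and do not depend on $\de$.
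\end{itemize}
Every solution of \eqref{eq} satisfies the Kazdan--Warner identity (see \cite{DHL,JLX})
\begin{equation}\label{KW}
\int_{S^n}(VK)\,u^q=0\qquad\text{for all conformal Killing fields }V .
\end{equation}

We introduce
$$
I(u)=\frac12\|u\|^2-\frac1r\int Ku_+^r,\qquad
\cN=\Big\{u\neq0:\ \|u\|^2=\int Ku_+^r\Big\},
$$
and, for $u_+\neq0$,
$$
J(u)=\frac{\|u\|^2}{(\int Ku_+^r)^{2/r}},\qquad E(u)=S_n^{-1}J(u)^{\frac r{r-2}} .
$$
Since $r>5$, the functional $I$ is of class $C^5$, and its derivatives are bounded on bounded sets uniformly in $\tau$. The functional $E$ is constant on rays, and each ray in $\{u_+\ne0\}$ meets $\cN$ once. We use this radial projection tacitly. On $\cN$ we have $E=\|u\|^2/S_n$ and $I=(\frac12-\frac1r)S_nE$. As the Green function is positive, the critical points of $E$ on $\cN$ are the solutions of
\begin{equation}\label{sub}
\cP u=Ku^{r-1},\qquad u>0 .
\end{equation}
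The manifold $\cN$ is complete, and for $\tau>0$ the Palais--Smale condition holds on it.

The next statement is a form of the blow up analysis of \cite{DMO}.

\begin{pro}\label{p:bu}
Consider a sequence of solutions $u$ of \eqref{sub}, along which $0\le\tau\to0$ and $K$ converges in $C^3$ to a positive function. Along a subsequence, either $u$ converges in $C^4$ to a solution of the limiting equation \eqref{eq}, or there are $p\ge1$, points $a_i$ and numbers $\la_i$ such that
\begin{equation}\label{reg}
d(a_i,a_j)\ge c\ \ (i\ne j),\qquad \la_i\to\infty,\qquad \la_i/\la_j\le C,\qquad \tau\log\la_i\to0,
\end{equation}
and $\|u-\sum_{i=1}^pe(a_i)^{1/2}\de_{a_i,\la_i}\|\to0$.
\end{pro}

\begin{proof}
If $u$ is bounded, elliptic estimates and the lower bound on $\|u\|$ give the first alternative. Otherwise, by \cite[Theorem 1.5]{DMO}, there are finitely many blow up points, all isolated and simple. Let $a_i$ be the corresponding local maxima and $m_i=u(a_i)$. By \cite[Propositions 2.7 and 2.9, Lemma 2.11]{DMO}, we have $m_i^\tau\to1$, the rescaled functions are asymptotic to a bubble on balls of radius tending to infinity, and $u$ is comparable to $m_i^{-1}d(x,a_i)^{4-n}$ on the rest of a fixed ball around $a_i$. By the Harnack inequality \cite[Lemma 2.3]{DMO}, the $m_i$ are comparable and $u\le C/m_1$ outside these balls. This gives \eqref{reg} and $u\le C\sum\de_{a_i,\la_i}$. By dominated convergence, $Ku^{r-1}-\sum e(a_i)^{1/2}\de_{a_i,\la_i}^{q-1}\to0$ in $L^{q'}$. It remains to apply $\cP^{-1}$.
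\end{proof}

The idea of contracting a set by adding one more mass goes back to Bahri and Coron \cite{BC1}. We need a version which applies to a whole sublevel set.

\begin{lem}\label{l:cone}
For any $w\in\cN$, a nonempty set $\{E\le c\}$ is contractible in $\{E\le c+E(w)\}$.
\end{lem}

\begin{proof}
For $u\in\cN$ put $m=\|u\|^2$, $f_u=Ku_+^{r-1}$ and $\bar u=\cP^{-1}f_u$. Then $\langle\bar u,u\rangle=m$, so $\|\bar u\|^2\ge m$. Every $\varphi$ on the segment from $u$ to $m\bar u/\|\bar u\|^2$ satisfies $\|\varphi\|^2\le m$ and $\int f_u\varphi=m$. H\"older's inequality gives $\int K\varphi_+^r\ge m$, hence $E(\varphi)\le E(u)$.

Next let $m'=\|w\|^2$, and for $0\le s\le1$ set
$$
F_s=\big((1-s)f_u^{r'}+sf_w^{r'}\big)^{1/r'},\qquad \varphi_s=\cP^{-1}F_s .
$$
This path joins $\bar u$ to $\bar w$. Since $r'<2$, the Cauchy--Schwarz inequality gives
$$
F_s(x)F_s(y)\ge(1-s)^{2/r'}f_u(x)f_u(y)+s^{2/r'}f_w(x)f_w(y).
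$$
Integrating against the Green function, we get $\|\varphi_s\|^2\ge(1-s)^{2/r'}m+s^{2/r'}m'$. On the other hand, $\|\varphi_s\|^2=\int F_s\varphi_s\le((1-s)m+sm')^{1/r'}(\int K\varphi_s^r)^{1/r}$. Hence, by Jensen's inequality,
$$
J(\varphi_s)\le\frac{((1-s)m+sm')^{2/r'}}{(1-s)^{2/r'}m+s^{2/r'}m'}\le(m+m')^{1-2/r}.
$$
This means $E(\varphi_s)\le E(u)+E(w)$. Both paths depend continuously on $u$.
\end{proof}

Finally, we recall Barannikov's normal form \cite{Bar}. Consider a finite dimensional complex over $\Z_2$ with an ordered homogeneous basis, such that the boundary of each basis element is a combination of earlier ones. One can add to each element $x$ a combination of earlier elements of the same degree, obtaining $x^*$, so that the following holds. Some elements form disjoint pairs $(x,\hat x)$ with $\partial\hat x^*=x^*$, and for the unpaired elements the $x^*$ are cycles which give a basis of the homology. The pairing is unique.

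For the Morse complex, ordered by decreasing values of $K$, these pairs are the bars, and they do not depend on $Z$. A graded subspace of $C$ is the graph of a map $T$ satisfying (i) exactly when the leading (that is, latest) terms of its nonzero elements make up $\cK^-$. This property is unaffected by triangular changes of basis. Hence splitting over $\Z_2$ depends only on the signed barcode.

\section{Expansion of the Reduced Functional and its Gradient}

We work along a sequence for which $0\le\tau\to0$, $K$ converges in $C^3$ to a positive function, and base points $(a_i^0,\la_i^0)_{1\le i\le p}$ satisfy \eqref{reg}. We use the coordinates $\zeta=(\xi,t)$ given by
$$
a_i=\exp_{a_i^0}(\xi_i/\la_i^0),\qquad \la_i=\la_i^0/t_i .
$$
All estimates are uniform for $\zeta$ in a compact subset of $\R^{np}\times(0,\infty)^p$, and $D$ denotes differentiation in $\zeta$. Put $\de_i=\de_{a_i,\la_i}$, $\la=\la_1^0$, $e_i=e(a_i^0)$ and
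$$
\omega=\tau+\frac1\la\sum_i|\nabla K(a_i^0)|+\frac1{\la^2}+\frac{p-1}{\la^{2\nu}} .
$$
Define $\alpha_i>0$ by $\alpha_i\de_i\in\cN$, and let $U=\sum\alpha_i\de_i$. Let $\cT$ be the space, of dimension $p(n+1)$, spanned by the first derivatives of the $\de_i$ in $\zeta$.

\begin{pro}\label{p:red}
There is $\ep_0>0$ such that the following holds far enough along the sequence.
\begin{itemize}
\item[(i)] There is a unique $v=v(\zeta)\perp\cT$ with $\|v\|\le\ep_0$ and $\nabla I(U+v)\in\cT$. It satisfies $\|D^kv\|=O(\omega)$ for $0\le k\le3$.
\item[(ii)] Let $\Phi=I(U+v)/((\frac12-\frac1r)S_n)$. Then $U+v$ solves \eqref{sub} if and only if $D\Phi=0$. A nondegenerate critical point of $\Phi$ of index $k$ gives a nondegenerate critical point of $E|_\cN$ of index $k+p-1$.
\item[(iii)] We have $\Phi=\sum e_i+o(1)$ and, in the $C^2$ norm with respect to $\zeta$,
\begin{align}
\Phi=\mathrm{const}&+\sum_i\Big[e(a_i)-\nu\theta e_i\,\tau\log t_i-\frac{2\theta e_i}{n-2}\,\frac{\Delta K(a_i^0)}{K(a_i^0)\la_i^2}\Big]\notag\\
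&-\gamma\sum_{i<j}(e_ie_j)^{1/2}\Big(\frac{2G(a_i^0,a_j^0)}{\la_i\la_j}\Big)^{\nu}+o(\omega).\label{exp}
\end{align}
Here the first term does not depend on $\zeta$, $\gamma=\gamma(n)>0$, and $\gamma(6)=15/2$.
\end{itemize}
\end{pro}

\begin{proof}
\emph{Step 1: the error.} The formula for the bubbles gives $|D^k\de_i|\le C_k\de_i$. Since $\cP\de_i=\de_i^{q-1}$, we also have $\|D^k\de_i\|\le C_k$. We claim that
\begin{equation}\label{err}
\|D^k(\nabla I(U))\|=O(\omega),\qquad 0\le k\le3 .
\end{equation}
Write $K\de_i^{-\tau}=K(a_i^0)(\la_i^0)^{-\nu\tau}(1+\phi_i)$. With $d_i=d(x,a_i^0)$ we have
$$
|D^k\phi_i|\le C\big(|\nabla K(a_i^0)|d_i+d_i^2+\tau\log(2+\la d_i)\big).
$$
As $2q'<n$, it follows that $\de_i^{q-1}D^k\phi_i=O(\omega)$ in $L^{q'}$. The mean $\bar\phi_i=S_n^{-1}\int\phi_i\de_i^q$ and its derivatives are therefore $O(\omega)$. Since $\alpha_i^{r-2}=S_n/\int K\de_i^r$, we get $\alpha_i=e_i^{1/2}+o(1)$, $D^k\alpha_i=O(\omega)$ for $k\ge1$, and
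$$
\cP\nabla I(U)=\sum_i\alpha_i\de_i^{q-1}\frac{\bar\phi_i-\phi_i}{1+\bar\phi_i}
+K\Big(\sum_i(\alpha_i\de_i)^{r-1}-U^{r-1}\Big).
$$
The first sum and its derivatives are $O(\omega)$ in $L^{q'}$. The second term and its derivatives are bounded by $C\sum_{i\ne j}\de_i^{q-2}\de_j$. Near $a_i$ we use $\de_j\le C\la^{-\nu}$ and $\|\de_i^{q-2}\|_{L^{q'}}\le C\la^{-\nu}$. Away from $a_i$ we use $\de_i^{q-2}\le C\la^{-4}$. So this term is $O(\la^{-2\nu})$ in $L^{q'}$, and \eqref{err} follows.

\emph{Step 2: the reduction.} We have $KU^{r-2}-\sum\de_i^{q-2}\to0$ in $L^{n/4}$. Hence, in operator norm,
$$
I''(U)=\mathrm{Id}-(q-1)\sum_i\cP^{-1}(\de_i^{q-2}\,\cdot\,)+o(1).
$$
Each operator in the sum is conformally conjugate to one fixed compact operator. Eigenfunctions belonging to different $i$ concentrate at different points, so they are asymptotically orthogonal. By (S), the form $I''(U)$ on $\cT^\perp$ is uniformly nondegenerate and has index $p$.

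Let $\Pi$ be the orthogonal projection on $\cT^\perp$. Its derivatives in $\zeta$ are bounded. We apply the implicit function theorem to
$$
\Pi\nabla I(U+v)+(\mathrm{Id}-\Pi)v=0 .
$$
At $v=0$, the derivative in $v$ is uniformly invertible, while the left side and its derivatives in $\zeta$ are $O(\omega)$ by \eqref{err}. This gives $v$, and differentiating the equation three times proves (i).

The derivatives $D(U+v)=\sum\alpha_iD\de_i+O(\omega)$ span a complement of $\cT^\perp$. This proves the first assertion of (ii). At a critical point, this complement is $I''$-orthogonal to $\cT^\perp$, and $I''$ restricts on it to a positive multiple of $D^2\Phi$. So $I''$ is nondegenerate of index $k+p$. Restriction to $\cN$ removes the negative radial direction, and (ii) follows.

\emph{Step 3: the expansion.} From $I(U+v)-I(U)=\int_0^1\langle\nabla I(U+sv),v\rangle\,ds$ we see that this difference is $O(\omega^2)$ in $C^3$. Together with \eqref{err}, this shows that $D^k\Phi=O(\omega)$ for $1\le k\le3$. The explicit terms of \eqref{exp} obey the same bounds. By interpolation, it is enough to prove \eqref{exp} in the $C^0$ norm, and with $U$ in place of $U+v$.

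We have $\int d(x,a_i)^2\de_i^q=\frac{4n}{n-2}S_n\la_i^{-2}(1+o(1))$. By Taylor's formula and radial symmetry,
$$
A_i:=\frac1{S_n}\int K\de_i^r=\la_i^{-\nu\tau}\Big[K(a_i)(1+b\tau)+\frac{2\Delta K(a_i)}{(n-2)\la_i^2}+o(\tau+\la^{-2})\Big],
$$
where $b$ depends only on $n$. Moreover,
\begin{equation}\label{one}
\frac{I(\alpha_i\de_i)}{(\frac12-\frac1r)S_n}=E(\de_i)=A_i^{-2/(r-2)},\qquad \frac2{r-2}=\theta+O(\tau).
\end{equation}
This is the product of a constant $e_i(1+o(1))$ and a factor $1+O(\omega)$. Expanding that factor gives the first line of \eqref{exp}.

Next, $\int\de_i^{q-2}\de_j^2=o(\la^{-2\nu})$ for $i\ne j$, and
$$
\langle\de_i,\de_j\rangle=\int\de_i^{q-1}\de_j=(c_1+o(1))\Big(\frac{2G(a_i^0,a_j^0)}{\la_i\la_j}\Big)^\nu,\qquad
c_1=\beta_n^q\int_{\R^n}\frac{dx}{(1+|x|^2)^{\frac{n+4}2}} .
$$
Each pair $i<j$ contributes $\alpha_i\alpha_j\langle\de_i,\de_j\rangle$ to $\frac12\|U\|^2$, and $2+o(1)$ times this amount to $\frac1r\int KU^r$. This gives the second line of \eqref{exp}, with $\gamma=nc_1/(2S_n)$. For $n=6$,
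$$
\frac{c_1}{S_6}=\frac{\int_0^\infty s^5(1+s^2)^{-5}ds}{\int_0^\infty s^5(1+s^2)^{-6}ds}=\frac{1/24}{1/60},
$$
so $\gamma=15/2$.
\end{proof}

Note that $U$, $v$ and $\Phi$ depend on the parameters $(a_i,\la_i)$ and not on the base point.

\begin{pro}\label{p:bal}
In the second alternative of Proposition \ref{p:bu}, the parameters can be chosen so that $u=U+v$. Taking them as base point, we have for each $i$
\begin{gather}
\la^{-1}|\nabla K(a_i)|=o(\omega),\label{b1}\\
\nu\theta e_i\tau+\frac{4\theta e_i}{n-2}\frac{\Delta K(a_i)}{K(a_i)\la_i^2}
+\nu\gamma\sum_{j\ne i}(e_ie_j)^{1/2}\Big(\frac{2G(a_i,a_j)}{\la_i\la_j}\Big)^\nu=o(\omega).\label{b2}
\end{gather}
If $n=5$, or if $K$ tends to a constant, then $p=1$.
\end{pro}

\begin{proof}
The equations $\langle u-U,D\de_i\rangle=0$ hold up to $o(1)$ at the initial parameters. Their Jacobian is, up to $o(1)$ and the factors $-\alpha_i$, the Gram matrix of the $D\de_i$. So they can be solved by a change $o(1)$ of $\zeta$. Then $u=U+v$ by uniqueness, and $D\Phi=0$. Differentiating \eqref{exp} gives \eqref{b1} and \eqref{b2}. By \eqref{b1}, $\omega$ is comparable to $\tau+\la^{-2}+(p-1)\la^{-2\nu}$. In the two cases of the last assertion, the middle term of \eqref{b2} is $o(\la^{-2\nu})$. If $p\ge2$, the left side of \eqref{b2} is then at least $c\,\omega$, a contradiction.
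\end{proof}

\section{The Critical Points at Infinity and their Cells}

In this section $K$ is fixed and the assumptions of Theorem \ref{t:str} are in force. In particular, \eqref{eq} has no solution. The first proposition is essentially known (compare \cite{DMO} and \cite[Section 4]{BE}). We prove it because we need nondegeneracy and the parametrization.

\begin{pro}\label{p:crit}
For small $\tau>0$, the critical points of $E|_\cN$ form a family $(u_\sigma)_{\sigma\in\cA}$. Each $u_\sigma$ is nondegenerate of index $\deg\sigma$, and $E(u_\sigma)\to e(\sigma)$ as $\tau\to0$.
\end{pro}

\begin{proof}
For $\sigma=\{y_1,\dots,y_p\}\subset\cK$, put $\widehat M=\frac12M(\sigma)$ if $n=6$. If $n=5$ and $p=1$, put $\widehat M=-\frac13K(y_1)^{-5/4}\Delta K(y_1)$.

Let $\sigma\in\cA$ and take the base point $a_i^0=y_i$, $\la_i^0=\tau^{-1/2}$. Then $\omega$ is comparable to $\tau$. By \eqref{exp}, $(\Phi-\mathrm{const})/\tau$ converges in $C^2_{\rm loc}$ to
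\begin{equation}\label{Psi}
\Psi(\xi,t)=\sum_i\Big(\frac12\nabla^2e(y_i)(\xi_i,\xi_i)-\nu\theta e(y_i)\log t_i\Big)+\frac12\,t\cdot\widehat Mt .
\end{equation}
As $\widehat M$ is positive definite, the part depending on $t$ is proper and has positive definite Hessian. So $\Psi$ has a single critical point $(0,t^\sigma)$, which is nondegenerate of index $\sum\deg y_i$. On any compact neighborhood of it, and for small $\tau$, the function $\Phi$ then has a single critical point $\zeta_\tau\to(0,t^\sigma)$, nondegenerate and of the same index. Proposition \ref{p:red} gives $u_\sigma$.

Conversely, take any sequence of critical points with $\tau\to0$. The first alternative of Proposition \ref{p:bu} is excluded, so Proposition \ref{p:bal} applies. In both dimensions $\omega$ is comparable to $\tau+\la^{-2}$. Now \eqref{b2} gives $\tau\le C\la^{-2}$, and \eqref{b1} gives $d(a_i,y_i)=o(1/\la)$ for some distinct points $y_i\in\cK$. Let $\sigma$ be their set. Along a subsequence, $\tau\la^2\to s\ge0$ and $\la/\la_i\to\ell_i>0$, and \eqref{b2} becomes
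$$
\ell_i(\widehat M\ell)_i=\nu\theta e(y_i)s .
$$
The off-diagonal entries of $\widehat M$ are negative, so its least eigenvalue has an eigenvector with positive entries. Taking the scalar product of this vector with $\widehat M\ell$, we see that the least eigenvalue is nonnegative. Hence the diagonal entries are nonnegative and $\sigma\subset\cK^+$. Using $(H_0)$ if $n=6$, we get $\sigma\in\cA$. Then $\widehat M\ell\ne0$, so $s>0$. The parameters therefore stay in a compact set of the coordinates used in \eqref{Psi}, and the critical point is eventually $u_\sigma$.
\end{proof}

We write $u_y$ and $t^y$ when $\sigma=\{y\}$. The next result links the flow of $K$ to the variational problem.

\begin{pro}\label{p:map}
For small $\tau>0$ there is a continuous map $\iota_\tau:S^n\to\cN$ such that $E\circ\iota_\tau\to e$ uniformly and, for each $y\in\cK^+$,
\begin{itemize}
\item[(i)] $\iota_\tau(y)=u_y$, and $E\circ\iota_\tau<E(u_y)$ on $\overline{W(y)}\setminus\{y\}$;
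\item[(ii)] $\iota_\tau$ is $C^2$ near $y$, and the Hessian of $E\circ\iota_\tau$ at $y$ is negative definite on $T_yW(y)$.
\end{itemize}
\end{pro}

\begin{proof}
Choose a smooth function $t(a)>0$ on $S^n$, equal to $t^y$ near each $y\in\cK^+$. If $d(a,\cK^+)\ge2\sqrt\tau$, let $\iota_\tau(a)$ be the projection on $\cN$ of $\de_{a,\la}$, where $\la=\tau^{-1/2}/t(a)$. Near $y$ write $a=\exp_y(\sqrt\tau\,\xi)$. Fix a cutoff function $\psi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. In the coordinates of \eqref{Psi}, let $\iota_\tau(a)$ be the projection of
$$
U(\zeta)+\psi(\xi)v(\zeta),\qquad \zeta=(\xi,t^y)+\psi(\xi)\big(\zeta_\tau-(0,t^y)\big).
$$
The two definitions agree for $|\xi|\ge2$, and $\iota_\tau(y)=u_y$.

Since $p=1$, we have $U\perp\cT$. Hence $U+v\in\cN$ and $E(U+v)=\Phi$. Also $U\in\cN$, so $\nabla E(U)=O(\tau)$ by \eqref{err}. It follows that $E(U+sv)=\Phi+O(\tau^2)$ for $0\le s\le1$. By \eqref{one}, there are constants $\kappa_\tau\to1$ such that
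\begin{equation}\label{far}
E(\iota_\tau(a))=\kappa_\tau e(a)+O(\tau)\qquad\text{uniformly on }S^n .
\end{equation}
For each fixed $R$, we also have
\begin{equation}\label{near}
E(\iota_\tau(a))-E(u_y)=e(a)-e(y)+o(1)\,d(a,y)^2\qquad\text{if }d(a,y)\le R\sqrt\tau .
\end{equation}
Indeed, if $|\xi|\le1$ then $\zeta=\zeta_\tau+(\xi,0)$, and we use Taylor's formula at the critical point $\zeta_\tau$ together with the $C^2$ convergence to $\Psi$. If $1\le|\xi|\le R$ then $\zeta=(\xi,t^y)+o(1)$, and $C^0$ convergence is enough.

The Hessian of $K$ is positive definite on $T_yW(y)$, and $K$ increases along the orbits. Hence $e(a)\le e(y)-c\,d(a,y)^2$ on $\overline{W(y)}$. For a large fixed $R$, \eqref{far} gives (i) when $d(a,y)\ge R\sqrt\tau$. Then \eqref{near} gives (ii) and the rest of (i).
\end{proof}

\section{Proofs of the Theorems}

We begin with the analytic part of Theorem \ref{t:non}. Let
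$$
h(x)=x_{n+1},\qquad \Sigma=\{h=0\},\qquad \cB=\{|h|\le1/4\}.
$$
Fix a function $g$ on $S^n$ which is a smooth, odd, nondecreasing function of $h$ and which vanishes exactly on $\{|h|\le1/2\}$.

\begin{pro}\label{p:non}
Let $f$ be a smooth Morse function, equal to $h$ outside $\cB$. Assume that
\begin{itemize}
\item[(i)] $h\,\Delta f>0$ at every critical point of $f$ in $\cB$;
\item[(ii)] there is a vector field $Z$ with $Zf>0$ and $Zh>0$ on $\Sigma$.
\end{itemize}
If $\ep>0$ is small and $0<\mu<\mu_0(\ep)$, then \eqref{eq} has no solution for $K=1+\mu(g+\ep f)$.
\end{pro}

\begin{proof}
For a smooth function $F$ and $0<t\le1$, put $\Gamma_F(a,t)=\int F\de^q$, where $\de=\de_{a,1/t}$. For a rotation field $V$, and for the conformal field $V_a=\nabla(a\cdot x)$, a change of variables gives
\begin{equation}\label{G1}
\int(VF)\de^q=V(a)\cdot\nabla_a\Gamma_F,\qquad \int(V_aF)\de^q=-t\partial_t\Gamma_F .
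\end{equation}
The mean of $-V_aF$ on the geodesic sphere of radius $d$ about $a$ is $d^2\Delta F(a)/n+O(d^3)$. Hence, uniformly as $t\to0$,
\begin{equation}\label{G2}
\nabla_a\Gamma_F=S_n\nabla F(a)+o(1),\qquad t\partial_t\Gamma_F=\frac{4S_n}{n-2}\,t^2\big(\Delta F(a)+o(1)\big).
\end{equation}

\emph{Step 1. For small $\ep$ and $F=g+\ep f$, no bubble satisfies $\int(VF)\de^q=0$ for all conformal Killing fields $V$.}

Suppose that such bubbles exist along a sequence $\ep\to0$. We have
$$
\de^q=\beta_n^q\,t^n\big(2t^2+(1-t^2)(1-a\cdot x)\big)^{-n}\ge ct^n .
$$
Take $V=\nabla h$. Then $Vg\ge0$, $Vg\not\equiv0$, and $Vf\ge0$ outside $\cB$. Therefore
$$
t^n\le C\ep\int_{\cB}\de^q .
$$
The integral is bounded, and it is $O(t^n)$ if $a$ stays away from $\cB$. So, along a subsequence, $t\to0$, $a\to\bar a\in\cB$ and $t^n/\ep\to s\in[0,\infty)$.

For $a$ near $\cB$ we can write $\Gamma_g=t^nR(a,t)$, where $R$ is smooth up to $t=0$ and
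$$
R_0(a):=R(a,0)=\beta_n^q\int\frac{g(x)}{(1-a\cdot x)^n}\,dx .
$$
Pairing $x$ with its mirror image in $\Sigma$ shows that $R_0$ has the sign of $h$. On $\Sigma$, its northward derivative is $n\beta_n^q\int gh\,(1-a\cdot x)^{-n-1}>0$. By \eqref{G1}, $(a,t)$ is a critical point of $\Gamma_g+\ep\Gamma_f$. Dividing by $\ep$ and using \eqref{G2}, we obtain
\begin{gather}
S_n\nabla f(\bar a)+s\nabla R_0(\bar a)=0,\label{n1}\\
\frac{4S_n}{n-2}\,t^2\big(\Delta f(\bar a)+o(1)\big)+\frac{t^n}{\ep}\big(nR_0(\bar a)+o(1)\big)=0 .\label{n2}
\end{gather}
If $s>0$, then \eqref{n2} gives $R_0(\bar a)=0$, so $\bar a\in\Sigma$. There $Zf>0$ and $ZR_0>0$, which contradicts \eqref{n1}. If $s=0$, then $\bar a$ is a critical point of $f$ by \eqref{n1}. By (i), the numbers $\Delta f(\bar a)$ and $R_0(\bar a)$ are nonzero and of the same sign, which contradicts \eqref{n2}.

\emph{Step 2.} Fix such an $\ep$. The critical points of $F$ are those of $f$, and $\Delta F\neq0$ at each of them. Suppose that \eqref{eq} has solutions $u$ for $K=1+\mu F$ along a sequence $\mu\to0$. By Propositions \ref{p:bu} and \ref{p:bal}, the distance from $u$ to the manifold of bubbles tends to zero. Let $\de=\de_{a,1/t}$ be a nearest bubble, and set
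$$
w=K(a)^{1/(q-2)}u=\de+v .
$$
Then $\|v\|\to0$. Both $u$ and $\de$ are orthogonal to the tangent space of the manifold at $\de$, hence so is $v$. Since $\cP w=(K/K(a))w^{q-1}$,
$$
v-(q-1)\cP^{-1}(\de^{q-2}v)=\cP^{-1}\Big(\frac{K-K(a)}{K(a)}\de^{q-1}\Big)+o(\|v\|).
$$
By (S) and the bound $|K-K(a)|\le C\mu\,d(x,a)$, we get $\|v\|\le C\mu t$.

By \eqref{KW}, $\int(VF)w^q=0$ for all conformal Killing fields $V$. If $t$ does not tend to zero, a limit of $\de$ contradicts Step 1. So $t\to0$, and we may assume $a\to\bar a$. Using rotation fields in \eqref{G1} and \eqref{G2}, we find $\nabla F(\bar a)=0$. Since $|V_a|\le d(x,a)$,
$$
|t\partial_t\Gamma_F|=\Big|\int(V_aF)(w^q-\de^q)\Big|\le C\int d(x,a)\big(\de^{q-1}|v|+|v|^q\big)\le C\big(t\|v\|+\|v\|^q\big)=o(t^2).
$$
Hence $\Delta F(\bar a)=0$ as well, which is impossible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:str}]
Let $e_0=b_1<\dots<b_m$ be the distinct values among $e(x)$, $x\in\cK$, and $e(\sigma)$, $\sigma\in\cA$. Fix $\eta>0$ such that $3\eta$ is smaller than every positive number of the form $b_j-b_i$ or $b_j-b_i-e_0$. Then fix $\tau$ so small that Propositions \ref{p:crit} and \ref{p:map} hold, with $|E(u_\sigma)-e(\sigma)|<\eta$ and $|E\circ\iota_\tau-e|<\eta$. Put
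$$
N_j=\{u\in\cN:\ E(u)\le b_j+\eta\},\qquad X_j=\bigcup_{e(x)\le b_j}W(x),\qquad N_0=X_0=\emptyset .
$$
The $X_j$ are subcomplexes of $S^n$, and $\iota_\tau(X_j)\subset N_j$. If $e(x)=b_j$, the boundary of the cell $W(x)$ lies in $X_{j-1}$.

By Morse theory, $N_j$ is obtained from $N_{j-1}$, up to homotopy, by attaching a cell of dimension $\deg\sigma$ for each $\sigma$ with $e(\sigma)=b_j$, in the order of the values $E(u_\sigma)$. We claim that for $\sigma=\{y\}$ the map $\iota_\tau\circ\chi_y$ can serve as this cell. Its boundary lies in $N_{j-1}$. By Proposition \ref{p:map}(i), it stays below the level $E(u_y)$, except at one interior point which is sent to $u_y$. We may therefore shrink the disc to a neighborhood of this point, and then project on the negative space in a Morse chart at $u_y$. Both homotopies keep the boundary below that level. By Proposition \ref{p:map}(ii), this projection composed with $\iota_\tau|_{W(y)}$ is a local diffeomorphism at $y$. So the resulting map has degree $\pm1$, and it is homotopic, as a map of pairs, to a parametrization of the usual Morse cell. This proves the claim.

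We now construct by induction CW complexes $Y_j$, homotopy equivalences $\Theta_j:Y_j\to N_j$, cellular maps $\iota:X_j\to Y_j$, and homotopies in $N_j$ from $\Theta_j\circ\iota$ to $\iota_\tau$. At each stage they extend those of the preceding stage. We start from $Y_0=\emptyset$ and treat the cells of level $b_j$ as follows.

For $y\in\cK^+$, attach a cell to $Y_{j-1}$ by the boundary values of $\iota\circ\chi_y$. Extend $\iota$ over $W(y)$ so that $\iota\circ\chi_y$ is the characteristic map of this cell. Define $\Theta_j$ on the cell by the homotopy of stage $j-1$ in a collar of the boundary, and by $\iota_\tau\circ\chi_y$ inside. Shrinking the collar extends the homotopy over $W(y)$.

For $\#\sigma\ge2$, attach a cell by a cellular map which corresponds, under the equivalence already built, to the attaching map of $u_\sigma$. Taking the cells of both kinds in the order of the values $E(u_\sigma)$, we obtain $Y_j$ and a homotopy equivalence $\Theta_j$.

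For $x\in\cK^-$ no cell is added. On the boundary of the disc, $\Theta_j\circ\iota\circ\chi_x$ is homotopic to $\iota_\tau\circ\chi_x$, and the latter map is defined on the whole disc with values in $N_j$. Since $\Theta_j$ is a homotopy equivalence, $\iota$ and the homotopy extend over $W(x)$. By cellular approximation the extension can be taken cellular.

The complex $Y=Y_m$ and the map $\iota$ satisfy (b) and (c), and $Y^{b_j}=Y_j$. To prove (a), fix $i$ and let $j$ be the largest index with $b_j\le b_i+e_0$. Apply Lemma \ref{l:cone} with $w=u_{y_0}$, where $y_0$ is a global maximum of $K$. It shows that $N_i$ is contractible in $\{E\le b_i+e_0+2\eta\}$. By the choice of $\eta$, there is no critical value in $[b_j+\eta,\,b_i+e_0+2\eta]$, so this set retracts by deformation onto $N_j$. Thus $Y_i$ is contractible in $Y_j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:ex}]
Suppose that \eqref{eq} has no solution, and apply Theorem \ref{t:str} with any pseudogradient. As $\cA$ consists of singletons, the cellular chain module of $Y$ can be identified with $C^+$. By (c), the chain map $\iota_*:C\to C_*(Y)$ is the identity on $C^+$. Its kernel is therefore the graph $B$ of $T=-\iota_*|_{C^-}$. So $B$ is a subcomplex, and $C/B\cong C_*(Y)$ has the homology of a point. Condition (i) follows from (b). Hence $C$ splits over $\Z$.
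\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:non}]
We work over $\Z_2$ and order $\cK$ by decreasing values of $K$. Its first element $y_0$ is the global maximum, and its last element $z_0$ is the global minimum. Replace each $z\in\cK^-$ by $z+Tz$, and then put $B$ and $C/B$ in normal form. All these changes of basis are triangular.

The map $H_0(C)\to H_0(C/B)$ is onto, so it is an isomorphism. Hence $y_0$ is the only unpaired element of $C/B$. By the exact sequence, the homology of $B$ is $\Z_2$ in degree $n$ and vanishes otherwise. The only nonzero $n$-cycle of $C$ is the sum of all the $n$-cells, whose leading term is $z_0$. So $z_0$ is the only unpaired element of $B$.

Let $\overline C$ be the subquotient of $C$ obtained by deleting the first and the last basis elements. Its normal form gives the bars of $K$. The set $\cK^+$ contains no local minimum and $\cK^-$ contains no local maximum. Therefore $\overline C$, in the new basis, satisfies the assumptions of Lemma \ref{l:real} in the Appendix. Let $f$ and $Z$ be given by that lemma, and let $K'=1+\mu(g+\ep f)$ be as in Proposition \ref{p:non}. Then \eqref{eq} has no solution for $K'$.

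The field $Z$ is also a pseudogradient of $K'$. Moreover, $K'$ and $f$ have the same critical points, in the same order and with the same signs of the Laplacian. So $K'$ has the signed barcode of $K$. Finally $K'\to1$ in $C^\infty$ as $\mu\to0$. As $G\ge1/2$, this also gives $(H)$ for small $\mu$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:bar}]
By Theorem \ref{t:ex}, it is enough to show that $C$ does not split over $\Z_2$. Suppose it does. Let $C'$ be the subquotient spanned by the critical points with values in $[K(\hat x),K(x)]$. The images of the chains $z+Tz$, for $z\in\cK^-$ in this range, span a subcomplex $B'$. The points of $\cK^+$ in this range form a basis of $C'/B'$. In $C'$ we have $\partial\hat x^*=x$.

In the first case $C'/B'$ vanishes in degree $\deg\hat x$. Then the basis element $x$ is zero in $C'/B'$, which is absurd. In the second case $B'$ vanishes in degree $\deg x$, so $\partial(\hat x+T\hat x)=0$ in $C'$. Then $x=\partial(\hat x^*-\hat x-T\hat x)$ is the boundary in $C'$ of a combination of elements earlier than $\hat x$. This contradicts the normal form.
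\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:gap}]
Order the cells of $Y$ by $e(\sigma)$, and by dimension in case of equality. Put $C_*(Y;\Z_2)$ in normal form. As $Y$ is contractible, exactly one cell is unpaired. For a pair $(\sigma,\hat\sigma)$, the class of $\sigma^*$ in the reduced homology of $Y^c$ is nonzero when $e(\sigma)\le c<e(\hat\sigma)$. By (a), $e(\hat\sigma)\le e(\sigma)+e_0$. If $n=5$, then (b) and (c) show that the boundary operator strictly lowers $e$, so $e(\hat\sigma)>e(\sigma)$.

Now let $n=5$ and $\#\cK^+\ge2$. The function $K^N$ is Morse and has the same sets $\cK^\pm$ as $K$. If \eqref{eq} has no solution for $K^N$, there is at least one pair, and it satisfies $1<e(\hat\sigma)/e(\sigma)\le2$. This means that $1<(K(y)/K(\hat y))^N\le16$ for some $y,\hat y\in\cK^+$, which is impossible for large $N$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:twin}]
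Consider four generators $x_1,x_2,x_3,x_4$, in this order, of degrees $2,2,3,3$. Apply Lemma \ref{l:real} with $\partial x_3=x_1$ and $\partial x_4=x_2$, the first pair being negative and the second positive. Proposition \ref{p:non} then gives a function $K_1$ for which \eqref{eq} has no solution, and which satisfies $(H)$ if $n=6$.

Apply the lemma again with $\partial x_3=x_2$ and $\partial x_4=x_1$, both pairs being positive. Compose the resulting function with an increasing diffeomorphism of $\R$, so that its critical values become those of $K_1$. By the Morse lemma and the disc theorem \cite{Pal}, composition with a diffeomorphism of $S^n$ turns it into a function $K_2$ which has the same critical points as $K_1$ and equals $K_1$ near them. Now $(x_2,x_3)$ is a bar of $K_2$, with $x_2\in\cK^+$, $x_3\in\cK^-$ and no critical value in between. Corollary \ref{c:bar} gives a solution.

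Finally, suppose that a pseudogradient of $K_2$ satisfies $(A_2)$. The integer matrix of $\partial:C_3\to C_2$ is invertible, since $H_2(S^n)=0$, and it is triangular by $(A_2)$. So $X$ consists of a $2$-sphere and a $3$-cell attached with degree $\pm1$. It is contractible, and $(A_1)$ fails.
\end{proof}

\section{Appendix: Realization of a Split Complex}

Seigneur \cite{Se} proved a realization result for the extension problem. It requires $n\ge6$, restricts the indices and rearranges the critical values. Modulo two, the direct construction below keeps the order of the values and also works for $n=5$.

\begin{lem}\label{l:real}
Let $n\ge5$. Let $\overline C$ be a complex over $\Z_2$ with a finite ordered homogeneous basis, such that the boundary of each element is a combination of earlier ones. Assume that the basis is divided into
\begin{itemize}
\item negative pairs $(z,\hat z)$, with $1\le\deg z\le n-1$ and $\partial\hat z=z$;
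\item positive pairs $(y,\hat y)$, with $0\le\deg y\le n-2$ and $\partial\hat y=y$ modulo the span of the negative pairs.
\end{itemize}
Then there are a function $f$ with distinct critical values and a pseudogradient $Z$ of $f$ which satisfy the assumptions of Proposition \ref{p:non} and the following conditions. The global extrema of $f$ are the poles, and $Z=\nabla h$ outside $\cB$. The Morse complex, with the poles deleted and ordered by decreasing values of $f$, is $\overline C$. The Laplacian of $f$ is negative on the positive pairs and positive on the negative pairs.
\end{lem}

\begin{proof}
Let $(y,\hat y)$ be a positive pair and $k=\deg y$. Each term of $\partial\hat y$ other than $y$ belongs to a negative pair $(z,\hat z)$, and it is of one of two types.
\begin{itemize}
\item[I.] The term is $z$. Then $\deg z=k$ and $1\le k\le n-2$.
\item[II.] The term is $\hat z$. Then $\deg z=k-1$ and $2\le k\le n-2$.
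\end{itemize}
Since $\partial^2=0$, the chain $\partial y$ is the sum of the $z$ over the terms of type II. So these terms determine $\partial$.

\emph{Step 1: independent pairs.} By \cite[Lemma 8.2]{Mi} and the formula in its proof, for $0\le k\le n-1$ there is a function of $(s,x',x'')\in\R\times\R^{n-1-k}\times\R^k$ with the following properties. It equals $s$ outside a compact set and is invariant under $O(n-1-k)\times O(k)$. It has exactly two critical points $x$ and $\hat x$, which are nondegenerate, lie on the $s$ axis, and have degrees $k$ and $k+1$. At both points the Hessian is negative in $x'$ and positive in $x''$.

Consider its Euclidean gradient. By symmetry, the ascending manifolds lie in $\{x'=0\}$ and the descending manifolds lie in $\{x''=0\}$. So the segment of the axis is the only orbit from $\hat x$ to $x$, and it is transverse. The other orbits ascending from $\hat x$ meet a high level of $s$ in a bounded, $O(k)$-invariant open subset of $\R^k$ which is homeomorphic to $\R^k$. This set is a round open $k$-disc, and its boundary is the trace of $W(x)$. In the same way, the descending manifolds of $x$ and $\hat x$ meet a low level in the interior and the boundary, respectively, of a disc of dimension $n-1-k$.

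Identify $\cB$ with $\Sigma\times[-\frac14,\frac14]$ along the meridians. Modify $h$ by inserting a small rescaled copy of this model for each pair, over disjoint balls of $\Sigma$. Put the positive pairs near $h=-\frac18$ and the negative pairs near $h=\frac18$. Call the resulting function $f$. Let $Z$ be $1-h^2$ times the model gradient in the models, and $\nabla h=(1-h^2)\partial_h$ elsewhere. The ascending manifolds of the positive pairs trace disjoint closed discs $D_y$ on $\Sigma$, of dimension $\deg y$. The descending manifolds of the negative pairs trace disjoint closed discs $D_z$, of dimension $n-1-\deg z$. All these discs have positive codimension in $\Sigma$. The interior and the boundary of $D_y$ correspond to $\hat y$ and $y$. Those of $D_z$ correspond to $z$ and $\hat z$.

\emph{Step 2: the intersections.} We build new families of discs $D_y'$ and $D_z'$, of the same dimensions. For each term of type I or II, take a separate small ball of $\Sigma$ and place two discs in it as follows.

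For type I, take flat discs of dimensions $k$ and $n-1-k$ which cross transversally at their centers.

For type II, write $\R^{n-1}=\R\times\R^{k-1}\times\R^{n-1-k}$. Take, up to scale, the unit disc of $\R\times\R^{k-1}\times\{0\}$ centered at the origin and the unit disc of $\R\times\{0\}\times\R^{n-1-k}$ centered at $(1,0,0)$. They meet along a segment. Their boundaries are disjoint, and the boundary of each meets the interior of the other transversally at one point.

In both cases, assign the first disc to the positive pair and the second to the negative pair. Assign also to every pair one further small disc of the right dimension, away from all the others. In each ball the two codimensions add up to at least $n-2\ge3$, so at most one of the two discs has codimension one. The complement of all the discs is therefore connected. We can thus join the discs assigned to each pair, in the pattern of a tree, by thin bands along disjoint arcs in this complement. (A pair whose disc is a point occurs in no term of type I or II.) The resulting boundary connected sums are the smooth discs $D_y'$ and $D_z'$. Each family is disjoint, and the two families meet only in the way prescribed in the balls.

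By the disc theorem \cite{Pal}, there is an isotopy of $\Sigma$ which carries all the $D_y$ to the $D_y'$, and another which carries all the $D_z$ to the $D_z'$. We realize them by adding to $Z$ horizontal components, supported in a collar just south of $\Sigma$ and in a collar just north of $\Sigma$. In these collars $f=h$, so $Zf$ and $Zh$ remain positive. The traces on $\Sigma$ are now the $D_y'$ and the $D_z'$. They meet transversally, so $Z$ is Morse--Smale.

Apart from the orbits which involve a pole, the connecting orbits are:
\begin{itemize}
\item one orbit from $\hat x$ to $x$ in each pair;
\item one orbit from $\hat y$ to $z$ for each term of type I;
\item for each term of type II, one orbit from $\hat y$ to $\hat z$, one from $y$ to $z$, and an interval of orbits from $\hat y$ to $z$.
\end{itemize}
So the Morse complex with the poles deleted is $\overline C$. Moreover, each of these orbits ascends from a later to an earlier element of the basis.

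\emph{Step 3: the values and the signs.} After a small perturbation, the critical values of $f$ are distinct. Their order and the order of the basis both extend the partial order generated by the connecting orbits. One can therefore pass from the first to the second by exchanging, one step at a time, two consecutive points which are not joined by an orbit. By the rearrangement theorem \cite[Theorem 4.1]{Mi}, each exchange is achieved by changing $f$ between two regular levels inside $\cB$. This change keeps $Z$ as a pseudogradient, and alters $f$ only by constants near the critical points.

At a critical point which is not a local extremum, the Hessian is indefinite, so a linear stretching gives its trace either sign. We pull back $f$ and $Z$ by diffeomorphisms supported near these points to obtain the required signs of $\Delta f$. At the local extrema the signs are already correct, by the restrictions on the degrees. The positive pairs lie in $\{h<0\}$ and the negative pairs in $\{h>0\}$, so assumption (i) of Proposition \ref{p:non} holds. The field $Z$ satisfies assumption (ii).
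\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AM} A. Abbondandolo and P. Majer, \emph{Stable foliations and CW-structure induced by a Morse--Smale gradient-like flow}, arXiv:2003.07134.

\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.

\bibitem{BC1} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BC2} A. Bahri and J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

\bibitem{Bar} S. A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem{BE} M. Ben Ayed and K. El Mehdi, \emph{The Paneitz curvature problem on lower dimensional spheres}, arXiv:math/0305197.

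\bibitem{BE2} M. Ben Ayed and K. El Mehdi, \emph{Existence of conformal metrics on spheres with prescribed Paneitz curvature}, Manuscripta Math. 114 (2004), 211--228.

\bibitem{BMC} R. Ben Mahmoud and H. Chtioui, \emph{Existence results for the prescribed scalar curvature on $S^3$}, Ann. Inst. Fourier 61 (2011), 971--986.

\bibitem{Br} T. Branson, \emph{Differential operators canonically associated to a conformal structure}, Math. Scand. 57 (1985), 293--345.

\bibitem{CY} S.-Y. A. Chang and P. Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. 64 (1991), 27--69.

\bibitem{CR} H. Chtioui and A. Rigane, \emph{On the prescribed $Q$-curvature problem on $S^n$}, J. Funct. Anal. 261 (2011), 2999--3043.

\bibitem{DHL} Z. Djadli, E. Hebey and M. Ledoux, \emph{Paneitz-type operators and applications}, Duke Math. J. 104 (2000), 129--169.

\bibitem{DMO} Z. Djadli, A. Malchiodi and M. Ould Ahmedou, \emph{Prescribing a fourth order conformal invariant on the standard sphere, Part II: blow up analysis and applications}, Ann. Sc. Norm. Super. Pisa (5) 1 (2002), 387--434. Statement numbers refer to arXiv:math/0104091.

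\bibitem{F} V. Felli, \emph{Existence of conformal metrics on $S^n$ with prescribed fourth order invariant}, arXiv:math/0104039.

\bibitem{JLX} T. Jin, Y. Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, arXiv:1411.5743.

\bibitem{LTZ} Y. Li, Z. Tang and N. Zhou, \emph{Compactness and existence results of the prescribing fractional $Q$-curvatures problem on $\mathbb S^n$}, arXiv:2204.10583.

\bibitem{Li} Y. Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part II}, Comm. Pure Appl. Math. 49 (1996).

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{MM} A. Malchiodi and M. Mayer, \emph{Prescribing Morse scalar curvatures: pinching and Morse theory}, arXiv:1909.03190.

\bibitem{May} M. Mayer, \emph{Prescribing Morse scalar curvatures: incompatibility of non existence}, arXiv:2106.09294.

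\bibitem{Mi} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Pal} R. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem{P} S. Paneitz, \emph{A quartic conformally covariant differential operator for arbitrary pseudo-Riemannian manifolds}, preprint, 1983; SIGMA 4 (2008), 036.

\bibitem{SZ} R. Schoen and D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\bibitem{Se} V. Seigneur, \emph{Extending functions from a neighborhood of the sphere to the ball}, arXiv:1805.06840.

\end{thebibliography}
\end{document}
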